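# A complete invariant for almost continuous orbit equivalence of non-singular homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an ergodic non-singular homeomorphism of a Polish space with a non-atomic measure of full support, and let its Radon–Nikodym derivative be continuous. The open subsets of the Maharam extension of $T$ generate a cone of measures on the associated flow. We prove that the flow and this cone, together with the distinction between types $II_1$ and $II_\infty$, classify all such $T$ up to almost continuous orbit equivalence, and we determine which cones occur. In type $III_\lambda$, $0<\lambda<1$, the cone reduces to the topological asymptotic range. This answers a question of Danilenko and del Junco. In types $II_1$, $II_\infty$ and $III_0$, every measure-theoretic orbit equivalence class splits into continuum many almost continuous classes with the same topological asymptotic range.

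## 0. Introduction

By a theorem of H. Dye [Dy], the ergodic probability preserving transformations of a non-atomic space form one orbit equivalence class. W. Krieger [Kr1] showed that ergodic transformations of type $III$ are classified by their associated flows, and that every ergodic flow is an associated flow. Both results pass to amenable equivalence relations [CFW]. If one neglects meager sets instead of null sets, no invariant survives [SWW].

*Almost continuous orbit equivalence* respects measure and topology at once. The orbit equivalence must be a non-singular homeomorphism between invariant dense $G_\delta$-sets of full measure, with continuous orbit cocycles and a continuous Radon–Nikodym derivative. After the work of T. Hamachi and M. Keane on odometers [HK], A. del Junco and A. Şahin [dJS] proved Dye's theorem in this category for finite and locally finite invariant measures. They asked for a non-singular theory.

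The closest earlier work is that of A. Danilenko and A. del Junco [DdJ]. They introduced the topological asymptotic range $r_{\rm top}$. They proved that the systems of type $III_1$ form one class, and that so do the systems of type $III_\lambda$, $0<\lambda<1$, with $r_{\rm top}=\log\lambda\cdot\mathbb Z$. They asked whether equality of the ranges $r_{\rm top}$ suffices in type $III_\lambda$. Their theorem does not cover type $III_0$, or type $II$ with a discontinuous invariant density, and we know of no later work on these cases.

Here we classify systems of all types. Let $(X\times\mathbb R,\widetilde\mu)$ be the Maharam extension of a system $X$. Let $\pi:X\times\mathbb R\to\Omega$ be the projection onto its ergodic components, and let $W$ be the associated flow on $\Omega$. The *cone* $C(X)$ consists of the finite measures on $\Omega$ of the form
$$\sum_{j=1}^\infty c_j\,\pi_*(\widetilde\mu|_{U_j}),\qquad c_j\ge0,\quad U_j\subset X\times\mathbb R\text{ open}.$$

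Section 1 contains the definitions and a normal form for systems. In Section 2 we prove the main result.

**Theorem 0.1.** *Two ergodic non-singular homeomorphisms of Polish spaces $X$ and $X'$, with non-atomic measures of full support and continuous Radon–Nikodym derivatives, are almost continuously orbit equivalent if and only if*

(i) *some isomorphism of the associated flows carries $C(X)$ onto $C(X')$, and*

(ii) *both or neither are of type $II_1$.*

The theorem also holds for essentially free actions of countable amenable groups. In type $III_1$ the space $\Omega$ is a point, so (i) is automatic. Sections 3 and 4 treat the other types.

**Theorem 0.2.** *Two systems of type $III_\lambda$, $0<\lambda<1$, are almost continuously orbit equivalent if and only if their topological asymptotic ranges coincide.*

**Theorem 0.3.** *Each measure-theoretic orbit equivalence class of type $II_1$, $II_\infty$ or $III_0$ contains continuum many systems with $r_{\rm top}=\{0\}$, no two of which are almost continuously orbit equivalent.*

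In Section 5 we characterize the cones $C(X)$ intrinsically, for every ergodic flow.

The proof of Theorem 0.1 rests on the following observation. After a continuous change of measure, a system is equivalent to an open part of its own stabilized Maharam extension, with the dyadic times of the flow adjoined to the acting group. There the Radon–Nikodym derivatives are constants, and towers can be copied from one system to another without error.

Several ingredients are borrowed. Arrays and their copying come from [dJS]. The "virtual" terminology and the use of a common symbolic space come from [DdJ]. The back-and-forth argument follows G. Elliott [El] and Krieger [Kr2]. Perturbing a cocycle to make it constant on towers, with values in a countable dense subgroup, is a known device (cf. [GS], [Re]). For $L^1(\Omega)$ as a measurable analogue of a dimension group, see [CW] and [GHM].

## 1. Non-singular systems and arrays

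Sets and maps are taken modulo null sets. A set is *virtually open* if it agrees a.e. with an open set. It is *virtually clopen* if its complement is virtually open too. A map is *virtually continuous* if it is continuous on some conull set or, equivalently, if preimages of open sets are virtually open.

A *system* $(X,\mu,G)$ consists of a Polish space, a non-atomic locally finite Borel measure of full support, and a countable group acting by non-singular homeomorphisms, such that

- the action is ergodic and its orbit relation is hyperfinite mod 0;
- for each $g$, the function $\rho_\mu(x,gx):=\log\frac{d\mu\circ g}{d\mu}(x)$ is virtually continuous;
- for each $g$, the set $\{x: gx=x\}$ is virtually open.

The homeomorphisms of Theorem 0.1 are systems. By [CFW], so are essentially free ergodic actions of amenable groups with continuous derivatives. Passing to an invariant conull $G_\delta$, we may assume that all the functions $\rho_\mu(\cdot,g\,\cdot)$ are continuous.

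Let $[[G]]$ be the set of bijections $\gamma$ between virtually open sets of the form $\gamma x=a(x)x$, with $a$ a virtually continuous $G$-valued function. By the third condition, the set where two elements of $[[G]]$ agree is virtually open.

**Definition 1.1.** Let $U\subset X$ and $U'\subset X'$ be virtually open. We write $X|U\approx X'|U'$ if there is a non-singular isomorphism $\phi:U\to U'$ such that

(a) $\phi$, $\phi^{-1}$ and $\log(d\mu'\circ\phi/d\mu)$ are virtually continuous;

(b) $\phi$ conjugates the elements of $[[G]]$ with domain and range in $U$ onto the elements of $[[G']]$ with domain and range in $U'$.

If $X\approx X'$, the systems are *almost continuously orbit equivalent*.

This agrees with the definition in [DdJ]. Indeed, by the Kuratowski and Lavrentiev theorems [Ke, 3.8, 3.9], we may take $\phi$ to be a homeomorphism between conull $G_\delta$-sets $X_1$ and $\phi X_1$ on which its derivative and all the orbit cocycles are continuous. Put
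$$X_{k+1}=\bigcap_{g\in G}gX_k\ \cap\ \phi^{-1}\Big(\bigcap_{g'\in G'}g'\phi X_k\Big).$$
Then $\bigcap_kX_k$ and its image are invariant dense conull $G_\delta$-sets. By continuity, the identities defining the orbit cocycles hold everywhere on them.

Up to $\approx$ we may take $\mu$ to be a probability, and we do so unless another measure is specified.

Balls with null boundary form a base of the topology. Hence every virtually open set is a countable disjoint union of virtually clopen sets of small diameter, and the virtually clopen sets are dense in the measure algebra. We use this in the following form.

**(1-1)** *Measurable sets $E_1,\dots,E_N$ can be approximated by virtually clopen sets so as to preserve finitely many relations of the forms $gE_i\subset O$, with $O$ virtually open, and $gE_i\cap g'E_j=\emptyset$.*

To see this, approximate $E_i$ inside the intersection of the relevant sets $g^{-1}O$. Then delete the overlaps, which are small and virtually clopen.

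A real $t$ lies in the *asymptotic range* $r(\rho_\mu)$ if for every non-null $A$ and $\epsilon>0$ there is $g$ with
$$\mu\{x\in A\cap g^{-1}A:\ gx\ne x,\ |\rho_\mu(x,gx)-t|<\epsilon\}>0 .$$
Testing only virtually open $A$ defines $r_{\rm top}(\rho_\mu)$. It is a closed subgroup containing $r(\rho_\mu)$, and it is invariant under $\approx$ [DdJ].

We use two classical facts (see [HO], [Sc]). First, $0\in r(\rho_\mu)$. Second, call two non-null sets *Hopf equivalent* if there is a measurable bijection between them which is piecewise in $G$. In type $III$ any two non-null sets are Hopf equivalent. In type $II$, with invariant measure $m\sim\mu$, they are Hopf equivalent exactly when their $m$-measures are equal.

The next lemma slightly extends [DdJ, Lemma 1.4].

**Lemma 1.2.** *If virtually open sets $A$ and $B$ are Hopf equivalent, then some $\gamma\in[[G]]$ maps $A$ onto $B$.*

*Proof.* Choose finitely many disjoint sets $E_i\subset A$ with disjoint images $g_iE_i\subset B$, such that both unions have relative $\mu$-measure strictly between $1/2$ and $1$. By (1-1) we may take the $E_i$ virtually clopen. If the type is $II$ and some non-empty open set has finite $m$-measure, ergodicity lets us also take $m(E_i)<\infty$.

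The remainders of $A$ and $B$ are non-null and virtually open. They are again Hopf equivalent. This is automatic in type $III$. In type $II$, either we removed sets of equal finite $m$-measure, or all non-null virtually open sets have infinite $m$-measure. Iterate and glue the pieces. ∎

**Lemma 1.3.** *Let $P$ be virtually open and $\epsilon>0$. There are a virtually open partition $P=P^0\sqcup P^1$ and $\gamma\in[[G]]$ mapping $P^0$ onto $P^1$ with $|\rho_\mu(x,\gamma x)|<\epsilon$.*

*Proof.* For each $g$, the set $\{x\in P\cap g^{-1}P: gx\neq x,\ |\rho_\mu(x,gx)|<\epsilon\}$ is a countable union of virtually clopen sets $D$ with $D\cap gD=\emptyset$. List all the resulting pairs as $(D_n,g_n)$. Let $A_n$ be the set of $x\in D_n$ such that neither $x$ nor $g_nx$ lies in $\bigcup_{l<n}(A_l\cup g_lA_l)$. These sets are virtually clopen.

Put $P^0=\bigcup A_n$ and $\gamma=g_n$ on $A_n$. The set $P\setminus(P^0\cup\gamma P^0)$ contains no two distinct equivalent points with $|\rho_\mu|<\epsilon$. It is null because $0\in r(\rho_\mu)$. ∎

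**Definition 1.4.** Let $U$ be virtually open of finite measure. An *array* on $U$ is a countable partition $\mathcal P$ of $U$ into non-null virtually open *levels*, grouped into finite *columns*. For $P,Q$ in one column we are given $\gamma_{QP}\in[[G]]$ mapping $P$ onto $Q$, with $\gamma_{RQ}\gamma_{QP}=\gamma_{RP}$. One level of each column is its *base level*. The points $x$ and $\gamma_{QP}x$ are called *related*. The array is *flat* if each function $\rho_\mu(x,\gamma_{QP}x)$ is constant.

A *stacking* of $\mathcal P$ is an array on the union of the base levels of $\mathcal P$, each level of which lies in one base level. It determines a *refinement* of $\mathcal P$. The new levels are the images of the levels of the stacking under the maps of $\mathcal P$. The new maps are the compositions, and the new base levels are those of the stacking. If every column of the stacking has one level, we speak of *cutting*. By cutting we can make the levels subordinate to any countable virtually open partition of $U$.

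A sequence $\mathcal P_0=\{U\},\mathcal P_1,\dots$ of successive refinements is *exhaustive* if

- every virtually open subset of $U$ is a union of levels, and
- for a.e. $x\in U$, every point of $Gx\cap U$ is related to $x$ in some $\mathcal P_n$.

**Lemma 1.5.** *Let $\mathcal P$ be an array on $U$, let $F\subset G$ be finite and let $\epsilon>0$. Then $\mathcal P$ has a refinement with levels of diameter less than $\epsilon$ in which, for $x$ outside a set of measure $\epsilon$, all points of $Fx\cap U$ are related to $x$.*

*Proof.* Let $B$ be the union of the base levels, and let $p:U\to B$ be the projection along columns. By hyperfiniteness, the orbit relation on $B$ has a measurable subrelation with finite classes which contains $(px,py)$ for all $y\in Fx\cap U$, unless $x$ lies in an exceptional set of measure $\epsilon/2$.

Write its classes as $F_iz$, $z\in E_i$, with countably many measurable sets $E_i$ and finite sets $F_i\subset G$ containing $1$. We can arrange that the sets $gE_i$, $g\in F_i$, partition $B$, and that each lies in one base level.

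Keep finitely many $i$, and replace these $E_i$ by virtually clopen sets $E_i'$ using (1-1). Form a stacking from the columns $(gE_i')_{g\in F_i}$ and the remainders of the base levels, taken as one-level columns. The required relations hold for every non-exceptional $x$ with $px\in\bigcup_iF_i(E_i\cap E_i')$. Since $p$ is non-singular, this excludes measure less than $\epsilon$ if we keep enough indices and approximate well enough. Finally, cut to reduce the diameters. ∎

A sequence of refinements has a *path space* $Z$. It consists of the sequences $(e_n)_{n\ge1}$ in which $e_n$ is a level of the $n$-th stacking and $e_{n+1}$ lies in the base level of the column of $e_n$. This is a closed subset of a product of countable discrete spaces.

Code $x\in U$ by letting $e_n$ be the level containing the projection of $x$ to the base of $\mathcal P_{n-1}$. Levels of $\mathcal P_n$ then correspond to cylinders of length $n$. The map $\gamma_{QP}$ replaces the word of $P$ by that of $Q$ and fixes the later letters. Give $Z$ the image of $\mu|_U$, and the group $\Gamma$ generated by the involutions which exchange two such cylinders.

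**Lemma 1.6.** *If the sequence is exhaustive, then $Z$ is a system and $X|U\approx Z$.*

*Proof.* The levels separate the points of a conull set, so the coding is a measure preserving isomorphism. It matches unions of levels with unions of cylinders, so it is virtually continuous in both directions.

An element of $[[G]]$ acting within $U$ agrees at a.e. point with some $\gamma_{QP}$, and each set of agreement is virtually open. It therefore corresponds to an element of $[[\Gamma]]$. The converse is clear, and the axioms of a system pass to $Z$. ∎

Let $\mathbb D=\mathbb Z[1/2]$. Let $S$ be the system $\{0,1\}^{\mathbb N}$ with Haar measure and the action of $\bigoplus\mathbb Z/2\mathbb Z$. Products of systems carry the action of the product group.

**Proposition 1.7.** *Let $X$ be a system. Then*

(i) *$X$ is equivalent to a system in which every $\rho_\mu(\cdot,g\,\cdot)$ is locally constant with values in $\mathbb D$;*

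(ii) *$X\approx X\times S$;*

(iii) *$X$ is equivalent to a system generated by one homeomorphism.*

*Proof.* We construct successive refinements $\mathcal P_n$ on $X$ and measures $\mu_n=e^{u_n}\mu_{n-1}$, with $\mu_0=\mu$, such that $\mathcal P_n$ is flat for $\mu_n$ with constants in $\mathbb D$. Write a column of the $n$-th stacking as $Q_0,\dots,Q_k$, with base level $Q_0$ and maps $\gamma_j:Q_0\to Q_j$.

For odd $n$, take the stacking from Lemma 1.5, with $\epsilon=1/n$ and finite sets increasing to $G$. After cutting, each $\rho_{\mu_{n-1}}(x,\gamma_jx)$ is within $2^{-n}$ of a constant $t_j\in\mathbb D$, with $t_0=0$.

For even $n$, use Lemma 1.3, with $\mu_{n-1}$ and $\epsilon=2^{-n}$, to turn each base level into a column of two levels. Put $t_0=t_1=0$.

In both cases define
$$u_n(\gamma_jx)=t_j-\rho_{\mu_{n-1}}(x,\gamma_jx),\qquad x\in Q_0,$$
and extend $u_n$ so that it is invariant under the maps of $\mathcal P_{n-1}$. Then $\rho_{\mu_n}(x,\gamma_jx)=t_j$, and the constants of the earlier arrays do not change.

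The functions $u_n$ are virtually continuous and $|u_n|\le2^{-n}$. So $\mu_\infty=\exp(\sum u_n)\mu$ defines a system equivalent to $X$, in which every $\mathcal P_n$ is flat with constants in $\mathbb D$. The sequence is exhaustive, and its path space $Z$ satisfies (i).

At an even step a path chooses one of two letters, and the choice does not affect which other letters are admissible. Thus $Z=Z_0\times\{0,1\}^{\mathbb N}$, where $Z_0$ records the odd letters. Changing one binary coordinate preserves the measure, because $t_1=0$. So the measure is the product of a measure on $Z_0$ and Haar measure. Moreover, $[[\Gamma]]$ consists of the maps which locally change finitely many coordinates in a fixed way. Interleaving two binary sequences therefore gives $Z\times S\approx Z$. This proves (ii).

For (iii), order each column of each stacking, and let $T$ be the Vershik map. It advances the first letter which is not last in its column, and resets the preceding letters to first ones. The paths whose letters are eventually all first, or eventually all last, form an invariant $F_\sigma$-set. This set is null, since the binary coordinates are eventually constant on it. On its complement $T$ is a homeomorphism. It runs through the levels of each column of $\mathcal P_n$ in order, so $[[T]]=[[\Gamma]]$. ∎

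## 2. The cone and the classification

In this section we prove Theorem 0.1 for arbitrary systems.

The *Maharam extension* is $X\times\mathbb R$ with the measure $\widetilde\mu=\mu\times e^sds$ and the measure preserving action $g(x,s)=(gx,s-\rho_\mu(x,gx))$. The flow $\widetilde W_t(x,s)=(x,s+t)$ commutes with $G$. It induces the ergodic *associated flow* $W$ on the space $\Omega$ of ergodic components. Since $W_{-s}\pi(x,s)$ is a.e. independent of $s$, there is a measurable $\xi:X\to\Omega$ with
$$\pi(x,s)=W_s\xi(x),\qquad \xi(gx)=W_{\rho_\mu(x,gx)}\xi(x).\tag{2-1}$$
The flow is translation on $\mathbb R$ in type $II$, and rotation on $\mathbb R/(\log\lambda\cdot\mathbb Z)$ in type $III_\lambda$. It is trivial in type $III_1$ and non-transitive in type $III_0$ (see [HO], [DS]).

Let $L(\Omega)$ be the set of finite positive absolutely continuous measures on $\Omega$, with the total variation norm. Put $\tau_t\theta=e^t\,\theta\circ W_{-t}$.

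Fix a countable algebra of virtually clopen subsets of $X$ containing a base. A *rectangle* is the product of a member of this algebra and a bounded rational interval. A non-negative lower semicontinuous function on $X\times\mathbb R$ is a.e. an increasing limit of simple functions built on rectangles. Hence it is a countable sum of rational non-negative multiples of indicators of rectangles. So rectangles suffice in the definition of $C(X)$, and
$$C(X)=\{\pi_*(f\widetilde\mu):\ f\ge0\text{ integrable and lower semicontinuous}\}.$$
This set is closed under the maps $\tau_t$, non-negative scalars and norm convergent sums.

Now let $X$ be as in Proposition 1.7(i). Put
$$Y=X\times\mathbb R\times\mathbb R,\qquad\kappa=\widetilde\mu\times{\rm Leb}.$$
The group $K=G\times\mathbb D$ acts on $Y$ by the Maharam action and by translations of the last coordinate. It preserves $\kappa$. Regard $\pi$ as a function on $Y$. Since $\mathbb D$ acts ergodically on $\mathbb R$, the $K$-invariant sets are exactly the $\pi$-preimages.

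Let $H=K\times\mathbb D$, where $(k,t)$ acts as $k\widetilde W_t$. This map has constant derivative $e^t$. Since $\rho_\mu$ is locally constant and $\mathbb D$-valued, $[[H]]$ is the same as for the product of $X$ with two copies of $(\mathbb R,{\rm Leb},\mathbb D)$. So $(Y,\kappa,H)$ is a system. Binary expansion identifies the restriction of $(\mathbb R,{\rm Leb},\mathbb D)$ to $(0,1)$ with $S$. Proposition 1.7(ii) therefore gives
$$Y\,|\,\big(X\times(0,1)^2\big)\approx X\times S\times S\approx X.\tag{2-2}$$

For $E\subset Y$ of finite measure put $[E]=\pi_*(\kappa|_E)$. Then $[k\widetilde W_tE]=\tau_t[E]$. If $U$ is open, the length of its section over $(x,s)$ is lower semicontinuous, so $[U]\in C(X)$. Conversely:

**(2-3)** *Any countable family in $C(X)$ is represented by pairwise disjoint open subsets of $Y$.*

Indeed, represent each term $c_j\pi_*(\widetilde\mu|_{U_j})$ by $U_j\times I_j$, using disjoint intervals $I_j$ of lengths $c_j$.

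**Lemma 2.1.** *Let $A,B\subset Y$ be virtually open sets of finite measure.*

(i) *There are disjoint virtually clopen sets $A_n\subset A$ and elements $k_n\in K$ such that the sets $k_nA_n$ are disjoint subsets of $B$ and $\sum[A_n]=[A]\wedge[B]$.*

(ii) *If $[A]=[B]$, then some element of $[[K]]$ maps $A$ onto $B$.*

(iii) *If $[A]=\sum\theta_i$ with $\theta_i\in C(X)$, then $A$ has a virtually open partition $(A^i)$ with $[A^i]=\theta_i$.*

*Proof.* Write $A$ and $B$ as countable unions of virtually clopen pieces. List all triples $(D_n,D_n',k_n)$ consisting of a piece of $A$, a piece of $B$ and an element of $K$. Put
$$A_n=\Big(D_n\setminus\bigcup_{l<n}A_l\Big)\cap k_n^{-1}\Big(D'_n\setminus\bigcup_{l<n}k_lA_l\Big).$$
Let $A_\infty$ and $B_\infty$ be the unused parts of $A$ and $B$. The $K$-saturation of $A_\infty$ is a $\pi$-preimage which misses $B_\infty$. Hence $[A_\infty]\perp[B_\infty]$. Since $[A]-[A_\infty]=\sum[A_n]=[B]-[B_\infty]$, this gives (i) and (ii).

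For (iii), represent the $\theta_i$ by disjoint open sets using (2-3), and map their union onto $A$ by (ii). ∎

The same proof gives (ii) for measurable sets, with a measurable map piecewise in $K$.

Suppose that $X$ and $X'$ are as in Proposition 1.7(i) and have the same flow and the same cone. Call flat arrays in $(Y,\kappa,H)$ and $(Y',\kappa',H')$ *matched* if we are given a bijection $P\mapsto P'$ of their levels which respects columns and base levels and satisfies $[P']=[P]$.

**Lemma 2.2.** *Let $\mathcal P$ and $\mathcal P'$ be matched. Every flat stacking of $\mathcal P$ is matched with a flat stacking of $\mathcal P'$, in such a way that corresponding levels lie in corresponding base levels. The resulting refinements are matched.*

*Proof.* Each base level $P$ is partitioned into levels $Q$ of the stacking. Since $[P']=\sum_{Q\subset P}[Q]$, Lemma 2.1(iii) partitions $P'$ into virtually open sets $Q'$ with $[Q']=[Q]$.

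Let $Q_0,\dots,Q_k$ be a column of the stacking. The map $Q_0\to Q_j$ has a constant derivative $e^{t_j}$. So $t_j\in\mathbb D$, and the map is piecewise in $K\widetilde W_{t_j}$. Therefore
$$[Q_j']=[Q_j]=\tau_{t_j}[Q_0]=[\widetilde W_{t_j}Q_0'].$$
By Lemma 2.1(ii), $\widetilde W_{t_j}$ followed by an element of $[[K']]$ maps $Q_0'$ onto $Q_j'$. These maps define the stacking of $\mathcal P'$.

Finally, a map $\gamma_{RP}$ of $\mathcal P$ and its counterpart in $\mathcal P'$ have the same derivative $e^t=\|[R]\|/\|[P]\|$. So $[\gamma_{RP}Q]=\tau_t[Q]=[\gamma_{R'P'}Q']$. ∎

We can now prove Theorem 0.1.

**Theorem 2.3.** *Systems $X$ and $X'$ are almost continuously orbit equivalent if and only if they satisfy conditions* (i) *and* (ii) *of Theorem 0.1.*

*Proof.* Let $\phi$ be an equivalence and $u=\log(d\mu'\circ\phi/d\mu)$. The map $(x,s)\mapsto(\phi x,s-u(x))$ is a measure preserving orbit equivalence of the Maharam extensions. It commutes with $\widetilde W$ and preserves virtually open sets. This gives (i), and (ii) is clear.

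Conversely, assume (i) and (ii). By what we have just shown, we may take both systems as in Proposition 1.7(i). Identify the flows so that $C(X)=C(X')$.

In type $II$ we choose the identification as follows. Take invariant measures $m\sim\mu$ and $m'\sim\mu'$ with $m(X)=m'(X')\in\{1,\infty\}$. Take $\Omega=\mathbb R$, with $\xi=\log(d\mu/dm)$ and $\xi'=\log(d\mu'/dm')$. An isomorphism of the flows is a translation, and the cones are translation invariant. So $C(X)=C(X')$ in these coordinates. The $H$-invariant measure $\overline m=m\times{\rm Leb}\times{\rm Leb}$ equals $e^{-\pi}\kappa$. Hence
$$\overline m(E)=\int e^{-\omega}\,d[E](\omega),\tag{2-4}$$
and likewise in $Y'$.

Put $U=X\times(0,1)^2$. By (2-3) there is an open $U'\subset Y'$ with $[U']=[U]$. The arrays $\{U\}$ and $\{U'\}$ are matched. At odd steps refine the array on $U$ by Lemma 1.5, cut it to make it flat, and copy it to $U'$ by Lemma 2.2. At even steps exchange the roles of $U$ and $U'$. Let $\epsilon\to0$, and let the finite sets increase to $H$ and $H'$.

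Both sequences are exhaustive. They have the same path space, with the same measure. By Lemma 1.6 and (2-2),
$$X\approx Y|U\approx Y'|U'.$$

The sets $U'$ and $X'\times(0,1)^2$ are Hopf equivalent in $Y'$. This is automatic in type $III$. In type $II$, (2-4) gives $\overline m'(U')=\overline m(U)=m(X)=m'(X')$. Lemma 1.2 and (2-2) now yield
$$Y'|U'\approx Y'\,|\,\big(X'\times(0,1)^2\big)\approx X'.\qquad∎$$

## 3. Type $III_\lambda$ with $0<\lambda<1$

In this section $\Omega=\mathbb T:=\mathbb R/(\log\lambda\cdot\mathbb Z)$ and $\pi(x,s)=s+\xi(x)$. We identify elements of $L(\mathbb T)$ with their densities. For virtually open $A\subset X$ put $\sigma_A=\xi_*(\mu|_A)$.

**Lemma 3.1.** *Let $F$ be the image of $r_{\rm top}(\rho_\mu)$ in $\mathbb T$. Then $\xi\bmod F$ is virtually continuous, and the support of every $\sigma_A$ is $F$-invariant.*

*Proof.* Let $\Lambda\subset X\times\mathbb T$ be the support of the image of $\mu$ under $x\mapsto(x,\xi(x))$. By (2-1), this image is non-singular and ergodic for the homeomorphisms $(x,a)\mapsto(gx,a+\rho_\mu(x,gx))$. So for $x$ in a conull set $X_0$, the orbit of $(x,\xi(x))$ is a dense subset of $\Lambda$.

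The set $F'=\{a:\Lambda+(0,a)\subset\Lambda\}$ is a closed subsemigroup of $\mathbb T$, and hence a subgroup. If $x\in X_0$ and $(x,\xi(x)+a)\in\Lambda$, then taking the orbit closure gives $a\in F'$. Thus the section of $\Lambda$ over $x\in X_0$ is $\xi(x)+F'$.

The map $\xi\bmod F'$ on $X_0$ therefore has a closed graph and a compact target, so it is continuous. For open $A$, the support of $\sigma_A$ is the closure of the projection of $\Lambda\cap(A\times\mathbb T)$, so it is $F'$-invariant.

It remains to show that $F'=F$. There are non-null virtually open sets on which $\xi\bmod F'$ oscillates as little as we like. By (2-1), this gives $F\subset F'$.

Conversely, let $t\in\mathbb R$ project into $F'$. Let $A$ be open and non-empty, and put $I=(-\epsilon,\epsilon)$. The $\pi$-images of $\widetilde\mu|_{A\times I}$ and $\widetilde\mu|_{A\times(I-t)}$ both have positive density on $I+\operatorname{supp}\sigma_A$. So some $g$ maps a non-null part of $A\times I$ into $A\times(I-t)$, and there $|\rho_\mu(x,gx)-t|<2\epsilon$. If $t\neq0$ and $\epsilon$ is small, this forces $gx\ne x$. Thus $t\in r_{\rm top}(\rho_\mu)$. ∎

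**Proposition 3.2.** *The cone $C(X)$ consists of the integrable lower semicontinuous functions $h:\mathbb T\to[0,\infty]$ for which $\{h>0\}$ is $F$-invariant.*

*Proof.* Let $I$ be a bounded open interval. The density of $\pi_*(\widetilde\mu|_{A\times I})$ is the convolution of $\sigma_A$ with the periodization of $e^s1_I(s)$. It is lower semicontinuous, and it is positive exactly on the $F$-invariant set $I+\operatorname{supp}\sigma_A$. Lower semicontinuity and invariance of the positivity set pass to countable sums. This gives one inclusion.

Now let $h\ne0$ be as in the statement, and put $O=\{h>0\}$. We claim that there is a continuous $h_1\in C(X)$, compactly supported in $O$, with $h_1<h$ on $O$ and $\int h_1>\frac12\int h$.

Choose a continuous $\psi$, compactly supported in $O$, with $0\le\psi\le h$ and $\int\psi>\frac34\int h$. Fix $b\in\operatorname{supp}\sigma_X$. For $\delta>0$, the non-null set $E=\xi^{-1}(b+(-\delta,\delta))$ lies in $\xi^{-1}(b+F+(-\delta,\delta))$, which is virtually open by Lemma 3.1. By regularity there is a virtually open $A$ between these two sets with $\mu(A\setminus E)<\delta\mu(A)$. Put
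$$\psi_\delta(\omega)=\mu(A)^{-1}(\psi*\sigma_A)(\omega+b).$$

Then $\psi_\delta\in C(X)$. Indeed, $\psi*\sigma_A=\pi_*(f\widetilde\mu)$ for $f(x,s)=1_A(x)e^{-s}\psi_0(s)$, where $\psi_0\in C_c(\mathbb R)$ is non-negative with periodization $\psi$.

As $\delta\to0$, the functions $\psi_\delta$ converge uniformly to $\psi$. For small $\delta_0$ and all $\delta\le\delta_0$, they are supported in the compact set $\operatorname{supp}\psi+F+[-\delta_0,\delta_0]\subset O$. On this set $h$ is bounded away from $0$. So $h_1=\frac34\psi_\delta$ proves the claim for small $\delta$.

The function $h-h_1$ is lower semicontinuous and is positive exactly on $O$. Iterating the claim gives $h=\sum h_n$ a.e., with all $h_n\in C(X)$. ∎

*Proof of Theorem 0.2.* The range $r_{\rm top}$ is an invariant, and by Proposition 3.2 it determines the cone. Apply Theorem 2.3. ∎

**Remark 3.3.** The possible ranges are $\mathbb R$ and $k^{-1}\log\lambda\cdot\mathbb Z$ for $k\geq1$. All of them occur, by [DdJ, Example 1.6]. So type $III_\lambda$ splits into a countable infinity of classes. The class treated in [DdJ] is the one with $k=1$.

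## 4. Types $II$ and $III_0$

In this section we prove Theorem 0.3. Each of the types $II_1$ and $II_\infty$ is a single measure-theoretic class, so for them the following example suffices.

**Example 4.1.** Let $N_n=2^{3^n}$. Let $X=\prod_n\mathbb Z/N_n\mathbb Z$, with Haar measure $m$ and the action of $\bigoplus_n\mathbb Z/N_n\mathbb Z$. For $0<\alpha<1$ put
$$f_\alpha(x)=\prod_{n:\,x_n=0}N_n^\alpha .$$
For $p>0$, the integral of $f_\alpha^p$ over a cylinder of length $k$ is a positive multiple of $\prod_{n>k}\big(1+(N_n^{\alpha p}-1)/N_n\big)$. It is finite exactly when $\alpha p<1$.

In particular, $\mu_\alpha=f_\alpha m$ is finite. It defines a system of type $II_1$ with locally constant derivatives. On a cylinder of length $k$ the cocycle takes values in $3^{k+1}\alpha\log2\cdot\mathbb Z$. Hence $r_{\rm top}=\{0\}$.

An almost continuous orbit equivalence preserves the invariant measure up to a constant. It therefore preserves $d\mu/dm$ up to a positive virtually continuous factor. So it preserves the set of $p>0$ for which $(d\mu/dm)^p$ is $m$-integrable on some non-empty open set. For $\mu_\alpha$ this set is $(0,1/\alpha)$, so the systems are pairwise inequivalent. Their products with the translation action of $\mathbb Z$ on itself give the same conclusion in type $II_\infty$.

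Now let $X$ be of type $III_0$, and write $\rho=\rho_\mu$. For measurable $A$, finite $F\subset\mathbb Z$ and $c>0$ put
$$A(F,c)=\{x\in A:\text{ for each }t\in F\text{ there is }y\in A\cap Gx\text{ with }|\rho(x,y)-t|<c\}.$$
If this set is non-null, then finitely many elements of $G$ witness the fact. So it remains non-null under small changes of $A$ in measure.

**Lemma 4.2.** *Let $A$ be non-null and $0<\eta<1$. There are a finite $F\subset\mathbb Z$ and a set $N$ with $\mu(N)<3\eta$ such that $A(F,1)$ is non-null and $(X\setminus N)(F,2)$ is null.*

*Proof.* For a.e. $x\in A$ we have $\sup\{\rho(x,y):y\in A\cap Gx\}=\infty$. Otherwise, by ergodicity, this supremum would exhibit $\rho$ as a coboundary on $A$. Also, a.e. $x$ avoids all those sets $A(F,1)$ which are null. So there is an infinite $F_\infty\subset\mathbb Z$ such that $A(F,1)$ is non-null for every finite $F\subset F_\infty$.

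By the Krengel–Kubo theorem (see [DS]), we may realize $W$ as a special flow over an aperiodic transformation of a standard space $B$, with roof bounded away from $0$ and $\infty$. Let $q:\Omega\to B$ be the projection, and put
$$B(x,t)=\{q(W_s\xi(x)):|s-t|<2\}.$$
There is an integer $k$ such that these sets have at most $k$ points, and $B(x,t)\cap B(x,t')=\emptyset$ whenever $|t-t'|>k$.

Choose $n$ with $(1-\eta^k)^n<\eta$. Let $F\subset F_\infty$ consist of $n$ points at mutual distances greater than $k$. Take a finite Borel partition of $B$ which separates the points of $\bigcup_{t\in F}B(x,t)$ for all $x$ outside a set of measure $\eta$. Let $D$ be a random union of its atoms, each taken independently with probability $\eta$. Put
$$N=\{x:q\xi(x)\in D\}\cup\{x:B(x,t)\not\subset D\text{ for all }t\in F\}.$$
The expectation of $\mu(N)$ is at most $2\eta+(1-\eta^k)^n<3\eta$. Fix $D$ with $\mu(N)<3\eta$.

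If $x\notin N$, then $B(x,t)\subset D$ for some $t\in F$. By (2-1), every $y\in Gx$ with $|\rho(x,y)-t|<2$ then lies in $N$. ∎

*Proof of Theorem 0.3.* It remains to treat type $III_0$. For measurable $E\subset X$, let $X_E$ be the support of the image of $\mu$ under
$$x\mapsto\big(x,(1_E(gx))_{g\in G}\big)\in X\times\{0,1\}^G.$$
This is a system measurably isomorphic to $X$. Its virtually open sets are the countable unions of sets
$$w(E)=O\cap g_1E^{\pm}\cap\dots\cap g_lE^{\pm}.$$
Here $O$ belongs to a fixed countable base of $X$, $E^+=E$ and $E^-=X\setminus E$. List these expressions as $w_1,w_2,\dots$. Each is a continuous function of $E$ in the measure algebra.

Countably many sets can be made virtually open in the same way. Since $r(\rho)=\{0\}$, countably many sets suffice to exclude all $t\ne0$ from the asymptotic range. So we may assume that $r_{\rm top}=\{0\}$ for $X$, and hence for every $X_E$.

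We construct sets $N_n$ and numbers $\delta_n>0$ with $\mu(N_n)<4^{-n}$ and $\mu(N_n)<2^{-n}\delta_l$ for all $l<n$. For $J\subset\mathbb N$ write $E_J=X\setminus\bigcup_{n\in J}N_n$.

At step $n$, consider the finitely many non-null sets $A=w_i(E_J)$ with $i\le n$ and $J\subset[1,n)$. Apply Lemma 4.2 to each of them with small $\eta$. Let $F_A$ be the resulting finite set, and let $N_n$ be the union of the resulting sets $N$. Then choose $\delta_n$ so that, for each of these pairs $(i,J)$,
$$\mu(E\triangle E_J)<\delta_n\ \Longrightarrow\ w_i(E)(F_A,1)\text{ is non-null}.$$

Suppose that $J\setminus J'$ is infinite and that $\phi:X_{E_{J'}}\to X_{E_J}$ is an almost continuous orbit equivalence. Then $\phi^{-1}E_J$ contains a non-null set $A'=w_i(E_{J'})$ on which $\log(d\mu\circ\phi/d\mu)$ oscillates by less than $1$. Hence
$$\phi\big(A'(F,1)\big)\subset E_J(F,2)\quad\text{for every }F.\tag{4-1}$$

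Take $n\in J\setminus J'$ so large that $n\geq i$ and $A=w_i(E_{J'\cap[1,n)})$ is non-null. Since $n\notin J'$, the sets $E_{J'}$ and $E_{J'\cap[1,n)}$ differ by measure less than $\delta_n$. So $A'(F_A,1)$ is non-null. Since $n\in J$, we have $E_J\subset X\setminus N_n$, so $E_J(F_A,2)$ is null. This contradicts (4-1).

To finish, let $J$ run through continuum many almost disjoint infinite subsets of $\mathbb N$. ∎

## 5. The range of the invariant

Let $(\Omega,W)$ be an ergodic non-singular flow and $C\subset L(\Omega)$. Call $\zeta$ a *summand* of $\theta$ if both $\zeta$ and $\theta-\zeta$ belong to $C$.

**Theorem 5.1.** *There is a homeomorphism as in Theorem 0.1 with associated flow $W$ and cone $C$ if and only if*

(a) *$C$ is dense in $L(\Omega)$ and is closed under the $\tau_t$, non-negative scalars and norm convergent sums;*

(b) *there is a countable $C_0\subset C$ such that every element of $C$ is the sum of a series with terms in $C_0$;*

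(c) *any $\theta,\eta\in C$ have common summands arbitrarily close to $\theta\wedge\eta$;*

(d) *$C$ is exactly the set of norm convergent sums of measures $\int_I\tau_s\theta\,ds$, with $\theta\in C$ and $I$ a bounded interval.*

*Proof.* Let $C=C(X)$. Properties (a) and (b) follow from the description by rectangles. For (c), use (2-3) and take a partial sum in Lemma 2.1(i).

For (d), note that
$$\int_I\tau_s\pi_*(f\widetilde\mu)\,ds=\pi_*\big((f*1_I)\widetilde\mu\big),$$
with convolution in the real variable. Convolution with $1_I$ preserves lower semicontinuity, which gives one inclusion. For the other, the indicator of an open interval is a countable sum of tent functions $c\,1_J*1_I$. To see this, increase to it by trapezoids with nodes on successively halved grids. Each difference is a finite non-negative combination of tents.

Conversely, assume (a)–(d). By [Kr1], $W$ is the associated flow of an ergodic transformation $T$ of a non-atomic space. Embedding $x\mapsto(T^nx,\rho(T^nx,T^{n+1}x))_{n\in\mathbb Z}$ into a sequence space makes it a system. Put this system in the form of Proposition 1.7(i), and construct $(Y,\kappa,H)$.

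We now forget the topology of $Y$ and use arrays with measurable levels and maps. Call $E\subset Y$ *good* if $[E]\in C$. Call $Q\subset P$ a *good part* of $P$ if $Q$ and $P\setminus Q$ are good. We need three facts.

1. *If $E\subset P$, $\kappa(P)<\infty$ and $0\le\eta\le[P]$, there is $Q\subset P$ with $[Q]=\eta$ and $\kappa(Q\triangle E)=\|\eta-[E]\|$.* Indeed, any measure below $[E]$ is realized by taking the appropriate proportion of each section of $E$ in the last coordinate. Remove $([E]-\eta)_+$ from $E$ in this way, and add $(\eta-[E])_+$ from $P\setminus E$.

2. *Finitely many elements of $C$ sufficiently close to some $\beta\in L(\Omega)$ have a common summand close to $\beta$.* This follows from (c) by induction.

3. *Every measurable subset $E$ of a good set $P$ can be approximated by good parts of $P$.* Choose $\eta\in C$ close to $[E]$. Then $\eta\wedge[P]$ is close to $[E]$. Apply (c) and fact 1.

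Fix a non-null good set $U$. We show that a flat array on $U$ with good levels has refinements of the same kind which achieve each of the following aims.

*To approximate a given measurable set by a union of levels.* Cut finitely many columns, using fact 3.

*To relate most points $x$ to all of $Fx\cap U$, for a given finite $F\subset H$.* Take the finitely many sets $E_i$ and $F_i$ from the proof of Lemma 1.5. Let $e^{t(h)}$ be the derivative of $h\in H$. By fact 3, choose successively disjoint sets $Q_{ih}$ close to $hE_i$, for $h\in F_i$. Each is to be a good part of what remains of its base level.

By fact 2, the measures $\tau_{-t(h)}[Q_{ih}]$, $h\in F_i$, have a common summand $\zeta_i$ close to $[E_i]$. Shrink $Q_{ih}$ so that $[Q_{ih}]=\tau_{t(h)}\zeta_i$. The remainders of the base levels stay good.

Map $Q_{i1}$ onto $Q_{ih}$ as follows. On $Q_{i1}\cap h^{-1}Q_{ih}$ use $h$. On the small remaining set use $\widetilde W_{t(h)}$, followed by a map from the measurable version of Lemma 2.1(ii). These columns and the remainders form a flat stacking with good levels. For most $z\in E_i$ it relates all points of $F_iz$, which suffices as in Lemma 1.5.

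*To write a given $\theta\in C_0$ as a sum of terms $c\,\tau_t[Q]$, with $Q$ a level.* Fix a base level $P$, and let $(t_j)_{j\geq1}$ list each element of $\mathbb D$ infinitely often. Put $\theta_0=\theta$. By (c), choose a common summand $\tau_{t_j}\zeta_j$ of $\theta_{j-1}$ and $\tau_{t_j}[P]$ with norm at least $\frac12\|\theta_{j-1}\wedge\tau_{t_j}[P]\|$. Put $\theta_j=\theta_{j-1}-\tau_{t_j}\zeta_j$.

These norms are summable, so $\lim\theta_j$ is singular to every $\tau_t[P]$, $t\in\mathbb D$. By ergodicity it vanishes, and $\theta=\sum\tau_{t_j}\zeta_j$. Now use fact 1 to cut $P$ into pieces representing $2^{-j}\zeta_j$ and $2^{-j}([P]-\zeta_j)$, for $j\ge1$.

Alternating these steps, we obtain a sequence of refinements whose levels generate the measure algebra of $U$ and whose maps generate the orbit relation of $H$ on $U$. We also arrange the third aim for every $\theta\in C_0$. The path space $Z$ is then a system, measurably identified with $U$.

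We compute its flow. An invariant function on the Maharam extension of $(Y,H)$ is $K$-invariant, so it has the form $f(W_s\pi(y),s)$. Invariance under the last factor $\mathbb D$ of $H$ means that $f$ does not depend on its second argument. So the ergodic components are given by $(y,s)\mapsto W_s\pi(y)$. The same holds over $U$, since $H$ is ergodic. Thus the associated flow of $Z$ is $W$.

The product of a level $Q$ and an interval $I$ projects to the measure $\int_I\tau_s[Q]\,ds$. These measures generate $C(Z)$, so $C(Z)\subset C$ by (d). By (b) and the third aim, $C(Z)$ contains $\int_I\tau_s\theta\,ds$ for every $\theta\in C$. Hence $C\subset C(Z)$, again by (d). Finally, Proposition 1.7(iii) replaces $Z$ by a single homeomorphism. ∎

**Remark 5.2.** Let $W$ be translation on $\mathbb R$. Every cone satisfying (a)–(d) occurs in type $II_\infty$, since taking the product with $\mathbb Z$ does not change the cone. By (2-4) and the freedom in choosing $U$, it occurs in type $II_1$ exactly when it contains some $\theta\neq0$ with $\int e^{-\omega}d\theta(\omega)<\infty$. Together with Theorems 2.3 and 5.1, this lists all almost continuous orbit equivalence classes.
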